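\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{tikz-cd}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BA}{{\mathbb{A}}}
\newcommand{\BG}{{\mathbb{G}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CV}{{\mathcal V}}
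\newcommand{\FX}{{\mathfrak X}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\IC}{{\mathcal{IC}}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\newcommand{\Corr}{\operatorname{Cor}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\oql}{\overline{\BQ}_{\ell}}
\newcommand{\pcs}{{}^{\mathfrak p}\!{\mathcal H}}

\begin{document}
\title[A motivic Non-Abelian Hodge Theorem]{A motivic Non-Abelian Hodge Theorem for curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a curve in characteristic $p$, de Cataldo, Groechenig and Zhang exhibited the de Rham moduli space as a twist of the Dolbeault moduli space, and deduced that the direct images under the two Hitchin morphisms have the same perverse cohomology sheaves.
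We show that the direct images themselves are canonically isomorphic, as commutative algebras in the stable motivic homotopy category of the Hitchin base with $p$ inverted. There is no condition on the rank, the degree or $p$.
In particular, away from $p$ the two spaces have the same Chow groups, motivic cohomology rings and $K$-theory.
The range of coefficients is optimal: the relative motives with coefficients in a ring $R$ are isomorphic if and only if $p$ is invertible in $R$.
As an application, we show that for matching polarizations the Deligne splittings yield an isomorphism of cohomology rings, which answers a question of the same authors.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

For a complex projective curve, the Non-Abelian Hodge Theorem provides a homeomorphism between the moduli spaces of semistable Higgs bundles and of flat connections \cite{Simpson}. No topological cohomology theory can therefore tell the two spaces apart. This paper proves a counterpart of this last statement in positive characteristic.

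Let $k$ be an algebraically closed field of characteristic $p>0$, let $C/k$ be a smooth connected projective curve of genus $g>1$, and let $Fr:C\to C^{(1)}$ be the relative Frobenius. Fix $r\geq 1$ and $d\in\BZ$. We write $M_{\Dol}$ for the moduli space of semistable Higgs bundles of rank $r$ and degree $d$ on $C^{(1)}$, and $M_{\dR}$ for that of semistable flat connections of rank $r$ and degree $pd$ on $C$. They have proper morphisms $h_{\Dol}$ and $h_{\dR}$ to the Hitchin base $A=A(C^{(1)})$.

Building on \cite{OV}, \cite{BB}, \cite{Groch} and \cite{ChZh}, de Cataldo, Groechenig and Zhang \cite{dCGZ} constructed an $A$-isomorphism
\begin{equation}\label{twist}
S^o\times^{P^o}M_{\Dol}\cong M_{\dR}.
\end{equation}
Here $P^o$ is the group scheme of multidegree zero line bundles on spectral curves, and $S^o$ is the $P^o$-torsor of very good splittings. The torsor is not trivial, so (\ref{twist}) does not give a map between the two moduli spaces. Its local trivializations do glue on perverse cohomology sheaves, and give
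\begin{equation}\label{old}
\pcs^*(h_{\Dol,*}\oql)\cong\pcs^*(h_{\dR,*}\oql),\qquad
\pcs^*(h_{\Dol,*}\IC)\cong\pcs^*(h_{\dR,*}\IC).
\end{equation}
The Decomposition Theorem and a choice of polarizations then produce five isomorphisms between the intersection cohomology groups. It is asked in \cite[\S1]{dCGZ} whether any of them respects cup products when the spaces are nonsingular.

Fernandez Herrero and Zhang extended (\ref{twist}) and (\ref{old}) to reductive groups \cite{HZ1}. In \cite{HZ2} they used the contracting $\BG_m$-action on $A$ to obtain a canonical isomorphism between the rings $H^*(M_{\Dol},\oql)$ and $H^*(M_{\dR},\oql)$. For connections with poles, see \cite{dCZlog} and \cite{Shen}. The comparisons in \cite{dCGZ}, \cite{HZ1} and \cite{HZ2} all proceed by gluing one cohomology sheaf at a time. They give no morphism between the direct image complexes when the Decomposition Theorem is unavailable, and they do not apply to algebraic cycles. In characteristic zero and for coprime rank and degree, the absolute motives of the two moduli spaces were identified in \cite{HPL}, by means of the deformation of one to the other.

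In this paper, we construct in Theorem \ref{main} a canonical isomorphism of commutative algebras
\begin{equation}\label{new}
\Phi: h_{\Dol,*}\one\xrightarrow{\ \sim\ }h_{\dR,*}\one\qquad\text{in }\SH(A)[1/p],
\end{equation}
for all $r$, $d$ and $p$. Here $\SH(A)$ is the stable motivic homotopy category of $A$, and the unit $\one$ may be replaced by any coefficient object. It follows in Corollary \ref{theories} that, after inverting $p$, the two spaces have the same Chow groups, motivic cohomology rings and algebraic $K$-theory, even when they are singular. The same holds after any base change of finite type over $A$. There is also a version of (\ref{new}) for the moduli stacks, which matches the Chern classes of the universal connection with those of the Frobenius pullback of the universal Higgs bundle. We extend (\ref{new}) to reductive groups in Theorem \ref{reductive}, under the assumptions on $p$ made in \cite{HZ1}.

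We show in Theorem \ref{sharp} that inverting $p$ cannot be avoided. For every $C$, $r$, $d$ and every commutative ring $R$, we have
\begin{equation}\label{iff}
h_{\Dol,*}R\cong h_{\dR,*}R\ \text{ in the category of motives }\DM(A,R)\quad\Longleftrightarrow\quad p\in R^{\times}.
\end{equation}

In Theorem \ref{ladic} we obtain canonical isomorphisms of complexes
\begin{equation}\label{newl}
h_{\Dol,*}\BZ_\ell\cong h_{\dR,*}\BZ_\ell,\qquad h_{\Dol,*}\IC\cong h_{\dR,*}\IC,
\end{equation}
which respect cup products and induce (\ref{old}). Their construction uses neither the Decomposition Theorem nor a polarization. We deduce in Theorem \ref{five} an answer to the question above. If the spaces are nonsingular, then a power of any polarization of $M_{\Dol}/A$ is matched by a polarization of $M_{\dR}/A$, and for such a pair the five isomorphisms coincide and are ring isomorphisms. Finally, Theorem \ref{hodge} compares $h_{\dR}$ with the Hitchin morphism of $C$ itself, and proves a formula left open in \cite[\S3.2]{HZ2}.

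The proof of (\ref{new}) takes (\ref{twist}) as its input, and rests on the fact that $S^o$ is killed by $p$. More precisely, $S^o$ acquires a canonical trivialization after Frobenius pullback of line bundles, which is a homomorphism $P^o\to V^o$ invertible up to $p$. This gives two globally defined morphisms to an algebraic stack,
\[
M_{\Dol}\longrightarrow V^o\times^{P^o}M_{\Dol}\longleftarrow M_{\dR}.
\]
Over the quotient stack $[M_{\Dol}/P^o]$ they are morphisms of torsors, and we show that such morphisms become motivic equivalences once $p$ is inverted. The argument applies to every twist by a torsion torsor under a smooth commutative group with connected fibers, see Theorem \ref{twistthm}.

Several ingredients have precedents. The finite order of a torsor is used in \cite[Appendix A]{BMSY} to identify the rational relative Chow motive of a torsor under an abelian scheme with that of the abelian scheme; see also \cite[\S6]{Kawabe} over a field. Bai \cite{Bai} compares the rational cohomology of complex Tate--Shafarevich twists through their perverse cohomology sheaves. Our use of divisibility in Lemma \ref{kernel} follows Totaro's treatment of isogenies over algebraically closed fields \cite[Lemma 3.2]{Totaro}, and the descent step in that lemma is a form of the multiplicative transfer of cycles \cite{Karpenko}.

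\section{Motives of torsors}\label{sec2}

In this section and the next, $k$ is algebraically closed of any characteristic, and $n$ is a positive integer divisible by the exponential characteristic of $k$. A \emph{space} is a quasi-separated algebraic space of finite type over $k$. Groups are written multiplicatively, and $[n]$ is the $n$-th power map.

\subsection{Review of motivic direct images}\;

For a space $U$, let $\SH(U)[1/n]$ be the symmetric monoidal $\infty$-category of motivic spectra over $U$ on which $n$ is invertible, and let $\one$ be its unit. Commutative algebra means $E_\infty$-algebra. For the six operations we refer to \cite{Ayoub} and \cite{CD}, and to \cite{KR} in the case of algebraic spaces. We need the following known results.

\begin{lem}\label{facts}
Let $U$ be a space. Below, $K$ ranges over the perfect closures of the finitely generated field extensions of $k$.
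\begin{enumerate}
\item If $\tau:T\to U$ is smooth, then $\tau^*$ has a left adjoint $\tau_\sharp$ which commutes with base change, and $\tau_*\tau^*\sE\cong\iHom(\tau_\sharp\one,\sE)$ for every $\sE$.
\item A morphism in $\SH(U)[1/n]$ is invertible if its pullback along every $\Spec K\to U$ is invertible.
\item If a morphism of smooth $K$-varieties induces an isomorphism in Voevodsky's category $\DM(K,\BZ[1/n])$, then it induces an isomorphism of suspension spectra in $\SH(K)[1/n]$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) is part of the six operations. For (2), we may pass to a Nisnevich cover and assume that $U$ is a scheme. The pullbacks to the residue fields form a conservative family \cite[Proposition B.3]{BH}, and passing to the perfect closure is an equivalence once the characteristic is inverted \cite{EK}.

For (3), we use Bachmann's theorem \cite[Theorem 16]{Bachmann}. Over a perfect field of finite $2$-cohomological dimension and exponential characteristic $e$, it states that a connective and slice-connective object of $\SH[1/e]$ with zero motive is zero. The field $K$ is of this kind. The cone of our morphism, with $n$ inverted, is a colimit of suspension spectra, so it is connective and effective.
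\end{proof}

For stacks we use the following Borel-type extension of direct images.

\begin{defn}
Let $B$ be a space, let $\sE\in\SH(B)[1/n]$, and let $f:X\to B$ be a stack over $B$. We set
\[
\bH(X;\sE):=\lim_{U\to X}f_{U,*}f_U^*\sE\ \in\SH(B)[1/n],
\]
where $U$ runs over the spaces mapping to $X$, and $f_U:U\to B$ is the composite.
\end{defn}

If $X$ is a space, then $\bH(X;\sE)=f_*f^*\sE$. The construction is contravariant in $X$ and covariant in $\sE$. If $\sE$ is a commutative algebra, then $X\mapsto\bH(X;\sE)$ takes values in commutative $\sE$-algebras.

Let $X\to\FX$ be a morphism of $B$-stacks such that $X\times_\FX U$ is a space for every space $U\to\FX$. The functor $U\mapsto X\times_\FX U$, from spaces over $\FX$ to spaces over $X$, is right adjoint to the forgetful functor, hence cofinal. Therefore
\begin{equation}\label{limit}
\bH(X;\sE)\cong\lim_{U\to\FX}\bH(X\times_\FX U;\sE).
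\end{equation}

\subsection{Torsors over a field}\;

Let $K$ be a perfect extension of $k$. For smooth $K$-schemes $U$ and $U'$, let $\Corr(U,U')$ be the group of finite correspondences \cite[Lecture 1]{MVW}, tensored with $\BZ[1/n]$. Recall that $\BA^1$-homotopic correspondences induce the same morphism of motives.

\begin{lem}\label{kernel}
Let $G$ be a semiabelian variety over $K$. Let $z$ be the fundamental zero-cycle of the finite group scheme $\ker[n]$, and let $N$ be its degree, which is a power of $n$. Then $z/N\in\Corr(\Spec K,G)$ is $\BA^1$-homotopic to the origin of $G$.
\end{lem}
\begin{proof}
Let $\mu$ be the group law. For $U$ smooth, $Q(U):=\Corr(U,G)$ is a commutative ring under the convolution $a*b=\mu\circ(a\otimes b)\circ\Delta_U$. Its unit $1$ is the constant map to the origin. Morphisms of schemes $U'\to U$ induce ring homomorphisms.

Set $\epsilon:=1-z/N\in Q(\Spec K)$. Over $\overline K$, the cycle $z/N$ is the average of the points of the finite group $\ker[n](\overline K)$. Hence $\epsilon$ is an idempotent of degree zero, and $[n]_*\epsilon=0$. We have to find
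\begin{equation}\label{homotopy}
c\in Q(\BA^1_K)\quad\text{with}\quad c(0)=0,\quad c(1)=\epsilon.
\end{equation}
The elements $c(1)$ with $c(0)=0$ form an ideal of $Q(\Spec K)$. The quotient ring is the Suslin homology group $H:=H_0^S(G)\otimes\BZ[1/n]$.

\textbf{Claim:} if $K$ is algebraically closed, then $\epsilon=0$ in $H$.

By the main theorem of \cite{AEH}, the rational motive of $G$ is a finite direct sum $\bigoplus_i\mathrm{Sym}^iM_1(G)$, and $[n]$ acts on the $i$-th summand by $n^i$. So $[n]_*$ is bijective on $H\otimes\BQ=\Hom(\BQ,M(G)_\BQ)$. It follows that $m\epsilon=0$ in $H$ for some integer $m>0$.

On the other hand, the degree zero part of $H$ is divisible. Indeed, any two points of $G(K)$ lie in the image of a smooth connected affine curve $D$. By \cite[Theorem 7.16]{MVW}, we have $H_0^S(D)=\mathrm{Pic}(\overline D,\overline D\setminus D)$, where $\overline D$ is the smooth completion. The degree zero part of this group is the group of $K$-points of a semiabelian variety, so it is divisible. We can thus write $\epsilon=my$ in $H$, and then $\epsilon=\epsilon*\epsilon=(m\epsilon)*y=0$. The Claim is proved.

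Now let $K$ be arbitrary. By the Claim, (\ref{homotopy}) has a solution over $\overline K$, and hence a solution $c'\in Q(\BA^1_{K'})$ over some finite Galois extension $K'/K$. Let $c$ be the convolution product of the $\sigma^*c'$ for $\sigma\in\mathrm{Gal}(K'/K)$. It is Galois invariant, so it lies in $Q(\BA^1_K)$, because $Q$ is an \'etale sheaf \cite[Lemma 6.2]{MVW}. We have $c(0)=0$ and $c(1)=\epsilon^{*[K':K]}=\epsilon$.
\end{proof}

\begin{lem}\label{field}
Let $G$ be a smooth connected commutative algebraic group over $K$. Let $\phi:T\to T'$ be a morphism between two $G$-torsors such that $\phi(gt)=g^n\phi(t)$. Then $\phi$ induces an isomorphism in $\DM(K,\BZ[1/n])$.
\end{lem}
\begin{proof}
Let $G_u$ be the largest smooth connected unipotent subgroup of $G$. Since $K$ is perfect, $G_u$ is split and $G/G_u$ is semiabelian. The morphisms $T\to T/G_u$ and $T'\to T'/G_u$ are towers of $\BG_a$-torsors, so they induce isomorphisms of motives. As $\phi$ descends to the quotients, we may assume that $G$ is semiabelian.

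Then $\phi$ is finite and flat of degree $N$. The transpose of its graph is a correspondence ${}^t\phi\in\Corr(T',T)$, and $\phi\circ{}^t\phi=N\cdot\mathrm{id}_{T'}$. The composite ${}^t\phi\circ\phi$ is the cycle of $T\times_{T'}T\cong\ker[n]\times T$. In other words,
\[
{}^t\phi\circ\phi=\mathrm{act}\circ(z\otimes\mathrm{id}_T),
\]
where $\mathrm{act}:G\times T\to T$ is the action. By Lemma \ref{kernel}, this is $\BA^1$-homotopic to $N\cdot\mathrm{id}_T$. So ${}^t\phi/N$ is inverse to $\phi$ on motives.
\end{proof}

\subsection{Torsors in families}\;

\begin{defn}
A \emph{connected group} over a space $B$ is a smooth commutative group space over $B$ with geometrically connected fibers. A homomorphism $u:P\to V$ of connected groups is \emph{invertible up to $n$} if there is a homomorphism $v:V\to P$ with $vu=[n]$ and $uv=[n]$.
\end{defn}

Such a $u$ need not be finite, flat or surjective, since $[p]$ kills $\BG_a$ in characteristic $p$.

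\begin{prop}\label{family}
Let $u:P\to V$ be a homomorphism of connected groups over a space $U$ which is invertible up to $n$. Let $\tau:T\to U$ be a $P$-torsor, let $\tau':T'\to U$ be a $V$-torsor, and let $\phi:T\to T'$ be $u$-equivariant. Then for every $\sE\in\SH(U)[1/n]$ the pullback
\[
\phi^*:\tau'_*\tau'^*\sE\longrightarrow\tau_*\tau^*\sE
\]
is an isomorphism.
\end{prop}
\begin{proof}
By Lemma \ref{facts}.(1), it suffices to show that $\tau_\sharp\one\to\tau'_\sharp\one$ is invertible.

Suppose first that $V=P$ and $u=[n]$. By Lemma \ref{facts}.(1) and (2), we may replace $U$ by $\Spec K$, with $K$ as in that lemma. Over a field, $P$ and its torsors are quasi-projective varieties. The assertion then follows from Lemma \ref{field} and Lemma \ref{facts}.(3).

In general, extending structure groups along $v$ and then along $u$ gives morphisms of torsors
\[
T\xrightarrow{\ \phi\ }T'\longrightarrow v_*T'\longrightarrow u_*v_*T'.
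\]
The composite of any two consecutive arrows is $[n]$-equivariant, so it is inverted by the first case. The middle arrow thus acquires a left and a right inverse. Hence all three arrows are inverted.
\end{proof}

\section{Twisting by a torsion torsor}\label{sec3}

\subsection{The comparison isomorphism}\;

Fix a space $B$, a connected group $P$ over $B$, and a $P$-torsor $S\to B$.

\begin{defn}
An \emph{$n$-trivialization} of $S$ consists of a homomorphism of connected groups $u:P\to V$ which is invertible up to $n$, and of a $B$-morphism $\lambda:S\to V$ with $\lambda(gs)=u(g)\lambda(s)$.
\end{defn}

An $n$-trivialization exists exactly when the class of $S$ in $H^1(B,P)$ is killed by $n$. Indeed, $v\lambda$ trivializes $[n]_*S$, and for the converse one takes $u=[n]$.

Fix an $n$-trivialization, and let $X$ be a $B$-stack with an action of $P$. Set
\[
\FX:=[X/P],\qquad X^S:=S\times^PX,\qquad Z:=V\times^PX,
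\]
where $P$ acts on $V$ through $u$. We have a commutative diagram
\begin{equation}\label{roof}
\begin{tikzcd}
X\ar[r,"\alpha"]\ar[dr]&Z\ar[d]&X^S\ar[l,"\beta"']\ar[dl]\\
&\FX&
\end{tikzcd}
\qquad \alpha(x)=[1,x],\quad\beta[s,x]=[\lambda(s),x].
\end{equation}
Over $\FX$, the stacks $X$ and $X^S$ are $P$-torsors and $Z$ is a $V$-torsor. The morphisms $\alpha$ and $\beta$ are $u$-equivariant.

\begin{thm}\label{twistthm}
For every $\sE\in\SH(B)[1/n]$, the morphisms $\alpha$ and $\beta$ induce isomorphisms on $\bH(-;\sE)$. The resulting isomorphism
\[
\Phi:=\beta^*\circ(\alpha^*)^{-1}:\bH(X;\sE)\xrightarrow{\ \sim\ }\bH(X^S;\sE)
\]
has the following properties.
\begin{enumerate}
\item It is natural in $\sE$. If $\sE$ is a commutative algebra, it is an isomorphism of commutative $\sE$-algebras.
\item It commutes with the pullbacks along morphisms of the data $(P,S,u,\lambda,X)$, and with the base change morphisms for any morphism of spaces $B'\to B$.
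\item If $b$ is a morphism from $Z$ to a $B$-stack, then $\Phi\circ(b\alpha)^*=(b\beta)^*$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $U$ be a space over $\FX$. The base changes of $\alpha$ and $\beta$ to $U$ are $u$-equivariant morphisms of torsors over $U$. We apply Proposition \ref{family} to the pullback of $\sE$ to $U$, and push forward to $B$. This shows that the pullbacks
\[
\bH(X\times_\FX U;\sE)\longleftarrow\bH(Z\times_\FX U;\sE)\longrightarrow\bH(X^S\times_\FX U;\sE)
\]
are isomorphisms. By (\ref{limit}), their limits over $U$ are $\alpha^*$ and $\beta^*$.

Properties (1) and (3) hold because $\alpha^*$ and $\beta^*$ are pullbacks. Property (2) holds because the diagram (\ref{roof}) is functorial in the data and compatible with base change.
\end{proof}

\subsection{Equivariant $\ell$-adic complexes}\;

Let $\ell$ be a prime not dividing $n$, and let $\Lambda$ be $\BZ/\ell^m$, $\BZ_\ell$ or $\oql$. Assume that $X$ is a space. Then $\FX$ and $Z$ are algebraic stacks of finite type, and we use the formalism of \cite{LO}. Let $f$, $f^S$ and $f^Z$ be the morphisms from $X$, $X^S$ and $Z$ to $B$. For $F\in D^b_c(\FX,\Lambda)$, we denote its pullbacks to $X$, $X^S$ and $Z$ again by $F$.

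\begin{prop}\label{equivariant}
The pullbacks $\alpha^*$ and $\beta^*$ on $f^Z_*F$ are isomorphisms, so they define an isomorphism $\Phi_F:f_*F\to f^S_*F$ in $D^b_c(B,\Lambda)$. Furthermore:
\begin{enumerate}
\item $\Phi_F$ is natural in $F$, and is compatible with base change morphisms and with the cup products $f_*F\otimes f_*F'\to f_*(F\otimes F')$.
\item Let $\Lambda=\oql$. Let $s$ be a section of $S$, and let $\iota_s:X\to X^S$ be the isomorphism $x\mapsto[s,x]$. Then $\iota_s^*\circ\Phi_F$ induces the identity on $\pcs^*(f_*F)$.
\end{enumerate}
\end{prop}
\begin{proof}
It is enough to prove that $\alpha^*$ and $\beta^*$ are isomorphisms between the direct images on $\FX$. By smooth base change, we can check this on an atlas $U\to\FX$, where we are in the geometric situation of Proposition \ref{family}. Lemma \ref{facts}.(1) holds for $\ell$-adic complexes as well, and the stalks of $\tau_\sharp\Lambda=\tau_!\tau^!\Lambda$ are the homology complexes of the geometric fibers. So we have to see that $u$ induces an isomorphism on the cohomology of geometric fibers. This holds because $[n]$ acts by $n^i$ on $H^i=\bigwedge^iH^1$ of a connected commutative algebraic group. Item (1) is again a property of pullbacks.

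For (2), we adapt the homotopy lemma of \cite[Lemma 3.2.3]{LN}. Set $N:=f^Z_*F$. It lies in $D^b_c(B,\oql)$, since it is isomorphic to $f_*F$. A section $\sigma$ of $\rho:V\to B$ defines a translation $t_\sigma$ of $Z$ over $\FX$, and hence an automorphism $t_\sigma^*$ of $N$. Since $\beta\iota_s=t_{\lambda(s)}\alpha$, we have
\[
\iota_s^*\circ\Phi_F=\alpha^*\circ t_{\lambda(s)}^*\circ(\alpha^*)^{-1}.
\]
It remains to show that $\pcs^i(t_\sigma^*)$ is the identity. By smooth base change, the universal translation gives an automorphism $\theta$ of $\rho^*N$ with $\sigma^*\theta=t_\sigma^*$. Up to a shift, $\rho^*$ is perverse $t$-exact and fully faithful on perverse sheaves \cite[Proposition 4.2.5]{BBD}. So $\theta$ acts on the pullback of the tower of perverse truncations of $N$, and its action on $\rho^*\,\pcs^i(N)$ is $\rho^*\theta_i$ for an automorphism $\theta_i$ of $\pcs^i(N)$. Applying $\sigma^*$, we get $\pcs^i(t_\sigma^*)=\theta_i$ for every $\sigma$. Taking $\sigma=1$ shows that $\theta_i$ is the identity.
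\end{proof}

\section{The motivic Non-Abelian Hodge Theorem}\label{sec4}

\subsection{A reminder on very good splittings}\label{reminder}\;

We return to the notation of the Introduction. Let $Y\subset T^*C^{(1)}\times A$ be the universal spectral curve, and set $Y^p:=Y\times_{C^{(1)}}C$. We have a Cartesian square of finite flat morphisms
\[
\begin{tikzcd}
Y^p\ar[r,"W"]\ar[d,"\pi^p"']&Y\ar[d,"\pi"]\\
C\times A\ar[r,"Fr"']&C^{(1)}\times A.
\end{tikzcd}
\]
Let $\CP^o$ and $\CV^o$ be the stacks of line bundles on $Y/A$ and on $Y^p/A$ which have degree zero on every irreducible component of every geometric fiber.

The algebras $\pi_*\CO_Y$ and $\pi^p_*\CO_{Y^p}$ are direct sums of $\CO$ and of line bundles of negative degree. So the only global functions on these families of curves, after any base change, come from the base. It follows that $\CP^o$ and $\CV^o$ are $\BG_m$-gerbes over the identity components $P^o$ and $V^o$ of the relative Picard spaces, and that $P^o$ and $V^o$ are connected groups over $A$; see \cite[Lemma 2.2, \S3.1]{dCGZ} and \cite[XIII, Theorem 4.7]{SGA6}.

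Let $\cD$ be the Azumaya algebra on $T^*C^{(1)}$ defined by the crystalline differential operators. Its Brauer class is nonzero \cite[Theorem 2.2.3]{BMR}. For a Higgs bundle $F$, let $\CB(F)$ be the corresponding sheaf on its spectral curve. For $?\in\{\emptyset,ss,s\}$, let $\CM^?_{\Dol}$ and $\CM^?_{\dR}$ be the stacks of all, semistable or stable objects, of rank $r$ and of degrees $d$ and $pd$ respectively. We use the following results of \cite{dCGZ}.

\begin{enumerate}
\item[(a)] A splitting $E$ of $\cD$ on a family of spectral curves $Y_U$ is canonically of the form $W_*L_E$, for a line bundle $L_E$ on $Y^p_U$. It is very good if and only if $L_E\in\CV^o(U)$ \cite[Definition 3.6, Lemma 3.7]{dCGZ}.
\item[(b)] The stack $\CS^o$ of very good splittings is a $\CP^o$-torsor. It is a $\BG_m$-gerbe over the $P^o$-torsor $S^o$ \cite[Lemma 3.9, Proposition 3.17, Theorem 4.13]{dCGZ}.
\item[(c)] The $\cD$-module $E\otimes\CB(F)$ defines a flat connection whose underlying bundle is
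\begin{equation}\label{bundle}
\pi^p_*(L_E\otimes W^*\CB(F)).
\end{equation}
For $E$ very good, this construction is an equivalence which multiplies the degrees of all subobjects by $p$. It induces isomorphisms $\CS^o\times^{\CP^o}\CM^?_{\Dol}\cong\CM^?_{\dR}$ and, on moduli spaces, the isomorphism (\ref{twist}). See \cite[Theorems 4.4, 4.9, 4.15 and the proof of Theorem 4.7]{dCGZ}.
\end{enumerate}

\subsection{The torsor of very good splittings is $p$-torsion}\;

\begin{lem}\label{ptriv}
The homomorphism $W^*:P^o\to V^o$ and the morphism $\lambda:S^o\to V^o$ induced by $E\mapsto L_E$ form a $p$-trivialization of $S^o$.
\end{lem}
\begin{proof}
The projection formula gives $L_{E\otimes N}=L_E\otimes W^*N$, so $\lambda$ is equivariant. We show that $W^*$ is invertible up to $p$.

Let $U$ be an $A$-scheme. The morphism $W:Y^p_U\to Y_U$ is a homeomorphism, and
\[
\CO_{Y_U}\subset\CO_{Y^p_U}=\CO_{Y_U}\otimes_{\CO_{C^{(1)}}}\CO_C.
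\]
The $p$-th power of a local section of $\CO_C$ lies in $\CO_{C^{(1)}}$. Hence $f\mapsto f^p$ is a ring homomorphism $\CO_{Y^p_U}\to\CO_{Y_U}$. It defines a morphism of schemes $w:Y_U\to Y^p_U$, which is not over $U$ but is natural in $U$. The composites $wW$ and $Ww$ are the absolute Frobenius morphisms.

By naturality, $w^*$ is a homomorphism between the relative Picard spaces, so it maps $V^o$ to $P^o$. The pullback of a line bundle by the absolute Frobenius is canonically its $p$-th power. Therefore $w^*W^*=[p]$ and $W^*w^*=[p]$.
\end{proof}

On the moduli stacks it is $\CP^o$ which acts, rather than $P^o$. In order to apply Section \ref{sec3} to them, we rigidify. Choose $x\in C(k)$. Let $\Gamma^p\subset Y^p$ be the fiber over $x$, and let $\Gamma\subset Y$ be the fiber over $Fr(x)$. Both are finite and flat of degree $r$ over $A$, and $W$ restricts to an isomorphism $\Gamma^p\cong\Gamma$. We consider the following three stacks over $A$:
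\begin{itemize}
\item $\widetilde P$ classifies $N\in\CP^o$ with a trivialization of $N|_\Gamma$;
\item $\widetilde V$ classifies $L\in\CV^o$ with a trivialization of $L|_{\Gamma^p}$;
\item $\widetilde S$ classifies $E\in\CS^o$ with a trivialization of $L_E|_{\Gamma^p}$.
\end{itemize}

\begin{lem}\label{rigid}
The stacks $\widetilde P$ and $\widetilde V$ are connected groups over $A$, and $\widetilde S$ is a $\widetilde P$-torsor. The maps $W^*$ and $E\mapsto L_E$ form a $p$-trivialization of $\widetilde S$, which lifts that of Lemma \ref{ptriv}. We have $\widetilde S\times^{\widetilde P}\CM^?_{\Dol}\cong\CM^?_{\dR}$.
\end{lem}
\begin{proof}
Let $H$ be the Weil restriction of $\BG_m$ along $\Gamma\cong\Gamma^p\to A$. It is smooth and affine with connected fibers. The three stacks are $H$-torsors over $\CP^o$, $\CV^o$ and $\CS^o$. Their objects have no nontrivial automorphisms, because a scalar which preserves a trivialization equals $1$. This shows that $\widetilde P$ and $\widetilde V$ are connected groups, and together with (b) that $\widetilde S$ is a $\widetilde P$-torsor.

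The $p$-th power of a local parameter at $x$ vanishes at $Fr(x)$, so $w$ maps $\Gamma_U$ into $\Gamma^p_U$ scheme-theoretically. Hence $w^*$ lifts to $\widetilde V\to\widetilde P$, and the proof of Lemma \ref{ptriv} applies unchanged. Finally, the natural morphism $\widetilde S\times^{\widetilde P}\CM^?_{\Dol}\to\CS^o\times^{\CP^o}\CM^?_{\Dol}$ is an isomorphism, since an \'etale local section of $\widetilde S$ identifies both sides with $\CM^?_{\Dol}$. We conclude by (c).
\end{proof}

Since $W^*$ is the identity on $H$, we also have $\widetilde V\times^{\widetilde P}\CM^?_{\Dol}\cong\CV^o\times^{\CP^o}\CM^?_{\Dol}$. So the morphisms $\alpha$ and $\beta$ attached to Lemma \ref{rigid} do not depend on $x$.

\subsection{Comparison of the two Hitchin morphisms}\;

Let $\CF$ and $\CG$ be the universal vector bundles on $C^{(1)}\times\CM^?_{\Dol}$ and on $C\times\CM^?_{\dR}$.

\begin{thm}[Motivic Non-Abelian Hodge Theorem]\label{main}
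Let $p$, $r$ and $d$ be arbitrary.
\begin{enumerate}
\item For every $\sE\in\SH(A)[1/p]$ there is a canonical isomorphism
\[
\Phi:h_{\Dol,*}h_{\Dol}^*\sE\xrightarrow{\ \sim\ }h_{\dR,*}h_{\dR}^*\sE,
\]
natural in $\sE$. It is an isomorphism of commutative $\sE$-algebras if $\sE$ is a commutative algebra. The same holds after base change to any space $B\to A$, compatibly with the base change morphisms.
\item The same statements hold for $\bH(\CM^?_{\Dol};\sE)$ and $\bH(\CM^?_{\dR};\sE)$. These isomorphisms commute with the restrictions to the semistable and stable loci, and with the pullbacks from the moduli spaces.
\item Let $\sE\in\SH(k)[1/p]$ and let $c$ be a class in the $\sE$-cohomology of $B\mathrm{GL}_r$, for example a motivic Chern class. Then, for $B=C\times A$, we have
\[
\Phi\big(c((Fr\times\mathrm{id})^*\CF)\big)=c(\CG).
\]
\end{enumerate}
\end{thm}
\begin{proof}
For (1), apply Theorem \ref{twistthm} with $n=p$ to $X=M_{\Dol}$ and to the $p$-trivialization of Lemma \ref{ptriv}. By (\ref{twist}), we have $X^S=M_{\dR}$. For (2), use $X=\CM^?_{\Dol}$ and Lemma \ref{rigid} instead. All the compatibilities follow from Theorem \ref{twistthm}.(2).

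For (3), let $Z=\widetilde V\times^{\widetilde P}\CM^?_{\Dol}$. To a $U$-point $(L,F)$ of $\widetilde V\times_A\CM^?_{\Dol}$ we attach the sheaf
\[
\pi^p_*(L\otimes W^*\CB(F))
\]
on $C\times U$. For $L=\CO$ it equals $Fr^*F$, by flat base change. Since $\pi^p$ is finite, $L$ is trivial locally over $C\times U$. So the sheaf is always locally free of rank $r$.

The sheaf does not change when $L$ and $\CB(F)$ are replaced by $L\otimes W^*N^{-1}$ and $N\otimes\CB(F)$. Hence it descends to $C\times Z$ and defines a morphism $b:C\times Z\to B\mathrm{GL}_r$. The composite $b\alpha$ classifies $(Fr\times\mathrm{id})^*\CF$. By (\ref{bundle}), the composite $b\beta$ classifies $\CG$. We conclude by Theorem \ref{twistthm}.(3).
\end{proof}

\begin{cor}\label{theories}
Let $B$ be a separated $A$-scheme of finite type, and set $X=M_{\Dol}\times_AB$ and $X'=M_{\dR}\times_AB$. There are canonical isomorphisms of graded rings
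\[
H^{*,*}_{\mathrm{mot}}(X,\BZ[1/p])\cong H^{*,*}_{\mathrm{mot}}(X',\BZ[1/p]),\qquad K_*(X)[1/p]\cong K_*(X')[1/p],
\]
and canonical isomorphisms of Chow groups $CH_i(X)[1/p]\cong CH_i(X')[1/p]$. If $X$, or equivalently $X'$, is nonsingular, then $CH^*(X)[1/p]\cong CH^*(X')[1/p]$ as graded rings.
\end{cor}
\begin{proof}
For the first two isomorphisms, take for $\sE$ the motivic cohomology spectrum $H\BZ[1/p]$ and the spectrum $\mathrm{KGL}[1/p]$. The latter represents homotopy $K$-theory with $p$ inverted \cite{Cisinski}, which agrees with $K[1/p]$ in characteristic $p$ \cite[Theorem 9.6]{TT}. The Chow ring of a nonsingular variety is the part of its motivic cohomology in bidegrees $(2i,i)$.

For a proper morphism $h$ we have $h_*h^!\sE\cong\iHom(h_*\one,\sE)$. So $\Phi$ identifies these objects for $X$ and $X'$. Take $\sE=\sigma^!H\BZ[1/p]$, where $\sigma:B\to\Spec k$. We obtain an isomorphism of motivic Borel--Moore homology groups, and these include the Chow groups with $p$ inverted \cite[\S8]{CDint}.
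\end{proof}

\subsection{Inverting $p$ is necessary}\;

It is shown in \cite[Lemma 2.6]{dCGZ} that $\cD$ has no splitting on the whole of $Y$. We need a stronger statement, which we prove by applying the same idea to $Y\times_AY$. Set $\Sigma:=T^*C^{(1)}$. The variety $Y$ is an affine space bundle over $\Sigma$ \cite[Lemma 2.7]{dCGZ}, so it is integral. Let $\kappa:=k(Y)$ be its function field, which is an extension of $k(A)$.

\begin{prop}\label{nopoint}
The curve $Y_\kappa=Y\times_A\Spec\kappa$ is smooth, geometrically connected, and has a $\kappa$-point. The torsor $S^o_\kappa$ has no $\kappa$-point, and all of its closed points have degree divisible by $p$.
\end{prop}
\begin{proof}
Connectedness was noted in \S\ref{reminder}, and the diagonal gives a point $y\in Y_\kappa(\kappa)$. Smoothness is clear for $r=1$. Let $r\ge2$, and write the spectral curves as $t^r+a_1t^{r-1}+\dots+a_r=0$. The bundle $\omega^{r-1}$ is base point free, and $\omega^r$ is very ample unless $g=r=2$. So being singular at a given point of $\Sigma$ imposes three independent affine conditions on $(a_{r-1},a_r)$. The only exception occurs for $g=r=2$ over the finitely many Weierstrass points, where it imposes at least two. A dimension count shows that the generic spectral curve is smooth.

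Let $q=(q_1,q_2):Y\times_AY\to\Sigma\times\Sigma$ be the natural morphism. We view $Y_\kappa$ as the generic fiber of the second projection $Y\times_AY\to Y$.

\textbf{Claim:} the class $q_1^*[\cD]-q_2^*[\cD]$ is nonzero in $\Br(Y_\kappa)$.

Let $O\subset\Sigma\times\Sigma$ be the dense open set of pairs whose images in $C^{(1)}$ impose independent conditions on $H^0(\omega^r)$. Then $q^{-1}(O)\to O$ is an affine space bundle. The generic point of $q^{-1}(O)$ lies in $Y_\kappa$, because the second projection is flat. Its residue field is purely transcendental over $k(\Sigma\times\Sigma)$.

Brauer groups inject under purely transcendental extensions, and the Brauer group of a smooth variety injects into that of its function field. If the Claim were false, we would thus have $pr_1^*[\cD]=pr_2^*[\cD]$ in $\Br(\Sigma\times\Sigma)$. Restricting to $\Sigma\times\{\xi\}$ for some $\xi\in\Sigma(k)$ would give $[\cD]=0$, a contradiction. This proves the Claim.

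Suppose now that $S^o$ has a $\kappa$-point. The fiber of $\CS^o\to S^o$ over it is a $\BG_m$-gerbe $\mathcal T$ over $\kappa$. On $Y_\kappa\times_\kappa\mathcal T$, the algebra $q_1^*\cD$ is the endomorphism algebra of the universal splitting, which is a vector bundle of weight one. So $q_1^*[\cD]\in\Br(Y_\kappa)$ is the pullback of the class $\gamma=\pm[\mathcal T]\in\Br(\kappa)$. Evaluating at $y$ shows that $\gamma$ is the pullback of $[\cD]$ along $\Spec\kappa\to\Sigma$. Hence $q_1^*[\cD]=q_2^*[\cD]$ on $Y_\kappa$, contrary to the Claim.

By Lemma \ref{ptriv}, the class of $S^o_\kappa$ in $H^1(\kappa,P^o_\kappa)$ therefore has order exactly $p$. By restriction and corestriction, it survives in every extension of degree prime to $p$.
\end{proof}

For a commutative ring $R$, let $\DM(A,R)$ be the category of modules over the motivic cohomology spectrum $HR$ in $\SH(A)$. We write $R$ for its unit.

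\begin{thm}\label{sharp}
For every $C$, $r$, $d$ and $R$, the objects $h_{\Dol,*}R$ and $h_{\dR,*}R$ of $\DM(A,R)$ are isomorphic if and only if $p$ is invertible in $R$.
\end{thm}
\begin{proof}
If $p$ is invertible, we apply Theorem \ref{main} to $\sE=HR$. Conversely, assume that there is an isomorphism, not necessarily of algebras. By proper base change it restricts to an isomorphism over $\kappa$.

Since $Y_\kappa$ is smooth and geometrically connected, all Higgs bundles with this spectral curve are stable, and $M_{\Dol,\kappa}$ is a component of the Picard scheme of $Y_\kappa$. Since $Y_\kappa$ has a rational point, this component is the trivial $P^o_\kappa$-torsor. By (\ref{twist}), we get $M_{\dR,\kappa}\cong S^o_\kappa$.

Let $f:T\to\Spec\kappa$ be smooth, projective and geometrically connected. The module $\Hom(R,f_*R)=CH^0(T)\otimes R$ is generated by the unit. By duality, $\Hom(f_*R,R)=CH_0(T)\otimes R$, and composition with the unit is the degree map. (Although $\kappa$ is imperfect, the comparison with Chow groups is valid, as $T$ is a limit of smooth $k$-schemes.) So $R$ is a retract of $f_*R$ if and only if the degrees of the closed points of $T$ generate the unit ideal of $R$.

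This condition holds for $T=M_{\Dol,\kappa}$, and hence for $T=S^o_\kappa$. Proposition \ref{nopoint} then gives $pR=R$.
\end{proof}

\subsection{An analogous result for reductive groups}\;

Let $G$ be a connected reductive group over $k$ with Coxeter number $h(G)$. As in \cite{HZ1}, assume that $p$ does not divide the order of the Weyl group and that $p>2h(G)-2$. For $d\in\pi_1(G)$, let $M_{\Dol,G}$ be the moduli space of semistable $G$-Higgs bundles of degree $d$ on $C^{(1)}$, and let $M_{\dR,G}$ be that of semistable $G$-connections of degree $pd$ on $C$. Both map to the Hitchin base $A_G$ of $C^{(1)}$.

\begin{thm}\label{reductive}
Theorem \ref{main}.(1) holds for $M_{\Dol,G}$ and $M_{\dR,G}$ over $A_G$.
\end{thm}
\begin{proof}
We recall the set-up of \cite{ChZh} and \cite[\S2]{HZ1}. Let $J$ be the regular centralizer on $C^{(1)}\times A_G$, and let $\CP_G$ be the stack of $J$-torsors. Let $\CH$ be the stack of $Fr^*J$-torsors on $C$ with a connection whose $p$-curvature is the tautological section. The stack $\CP_G$ acts on $\CH$ through Frobenius pullback. Let $\CH^o\subset\CH$ be the locus where the underlying $Fr^*J$-torsor lies in the neutral component. It is a torsor under the neutral component $\CP^o_G$. By \cite{HZ1} (see also \cite[\S3.2]{HZ2}), these two stacks have quasi-projective moduli spaces $P^o_G$ and $H^o$, which are a connected group over $A_G$ and a torsor under it, and
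\[
H^o\times^{P^o_G}M_{\Dol,G}\cong M_{\dR,G}.
\]

Since $J$ is commutative, the $p$-curvature is additive. So for $E\in\CH^o$ the connection $E^{\otimes p}$ has zero $p$-curvature. By Cartier descent \cite[Appendix A]{ChZh}, it is canonically of the form $Fr^*\nu(E)$ with $\nu(E)\in\CP_G$. We have $\nu(N\cdot E)=N^{\otimes p}\otimes\nu(E)$. Frobenius pullback is injective on the groups of connected components \cite[\S2.2]{HZ1}, so $\nu(E)$ lies in $\CP^o_G$.

Thus $\nu$ induces a morphism of moduli spaces $H^o\to P^o_G$. It is $[p]$-equivariant, as can be checked on $k$-points because the schemes are reduced and separated. We apply Theorem \ref{twistthm} to the $p$-trivialization $([p],\nu)$.
\end{proof}

\section{Decomposition Theorems and cup products}\label{sec5}

We go back to vector bundles. Let $\ell\ne p$ be a prime, and let $\Lambda$ be $\BZ/\ell^m$, $\BZ_\ell$ or $\oql$. Intersection complexes have coefficients in $\oql$, and Tate twists are omitted.

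\begin{thm}\label{ladic}
For all $p$, $r$ and $d$, there are canonical isomorphisms
\[
\Phi:h_{\Dol,*}\Lambda\xrightarrow{\ \sim\ }h_{\dR,*}\Lambda,\qquad\Phi_{\IC}:h_{\Dol,*}\IC\xrightarrow{\ \sim\ }h_{\dR,*}\IC
\]
in the constructible derived category of $A$. The first is an isomorphism of algebras, and the second is an isomorphism of modules over these algebras. For $\Lambda=\oql$, they induce the isomorphisms (\ref{old}) of \cite[Theorem 5.1]{dCGZ}.
\end{thm}
\begin{proof}
Both moduli spaces are smooth over $\FX=[M_{\Dol}/P^o]$, of the same relative dimension $\delta$. So their intersection complexes are the pullbacks of $\IC_\FX[\delta]$. We apply Proposition \ref{equivariant} and Lemma \ref{ptriv} to $F=\Lambda$ and to $F=\IC_\FX[\delta]$.

By construction, the isomorphisms (\ref{old}) are given \'etale locally on $A$ by $(\iota_s^*)^{-1}$, for local sections $s$ of $S^o$. By Proposition \ref{equivariant}.(2), the same is true of $\pcs^*(\Phi)$ and $\pcs^*(\Phi_\IC)$. Morphisms of perverse sheaves which agree \'etale locally are equal.
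\end{proof}

\begin{rmk}
On $H^*(-,\oql)$, the isomorphism $\Phi$ is the ring isomorphism of \cite[Theorem 3.5]{HZ2}. Indeed, restriction to the fibers over $0\in A$ is bijective in cohomology, and on these fibers both isomorphisms are induced by a point of $S^o_0$; see \cite[\S3.2]{HZ2} and Proposition \ref{equivariant}.(2).
\end{rmk}

We now recall the five isomorphisms of \cite[Remark 5.3]{dCGZ}. A relatively ample class $\eta$ determines three splittings $\bigoplus_i\pcs^i(h_*\IC)[-i]\cong h_*\IC$ \cite{Deligne}, and two further splittings of the perverse filtration on intersection cohomology \cite[Theorem 1.1.1]{dC}. Each of them is constructed from the pair formed by the complex $h_*\IC$ and the morphism $\eta:h_*\IC\to h_*\IC[2]$, and is functorial for isomorphisms of such pairs. Given polarizations of $M_{\Dol}/A$ and $M_{\dR}/A$, one composes (\ref{old}) with splittings of the same kind on the two sides.

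\begin{thm}\label{five}
Assume that the moduli spaces are nonsingular, e.g., that $(r,d)=1$. Let $\CL$ be a relatively ample line bundle on $M_{\Dol}/A$.
\begin{enumerate}
\item After replacing $\CL$ by $\CL^{\otimes p^m}$ for some $m\geq0$, there is a relatively ample line bundle $\CL'$ on $M_{\dR}/A$ with $\Phi(c_1(\CL))=c_1(\CL')$.
\item For any such pair $(\CL,\CL')$, the five isomorphisms $H^*(M_{\Dol},\oql)\cong H^*(M_{\dR},\oql)$ are all equal to the one induced by $\Phi$. In particular, they are isomorphisms of rings.
\end{enumerate}
\end{thm}
\begin{proof}
We first compare the motivic and the $\ell$-adic versions of $\Phi$. \'Etale realization commutes with inverse images. So the cycle class map from motivic cohomology with coefficients in $\BZ[1/p]$ to \'etale cohomology with coefficients in $\BZ/\ell^j$ is a morphism of presheaves of spectra on the category of spaces. Taking the limit over the spaces mapping to $Z$ extends it to the stack $Z$ of (\ref{roof}), compatibly with $\alpha^*$ and $\beta^*$. On the \'etale side this limit is the usual cohomology of $Z$, by descent. Letting $j$ vary, we see that the $\ell$-adic cycle class map commutes with $\Phi$.

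By Corollary \ref{theories}, we can write $\Phi[\CL]=p^{-m}[\CL']$ in $CH^1(M_{\dR})[1/p]$, for a line bundle $\CL'$. After replacing $\CL$ by its $p^m$-th power, we get $\Phi(c_1(\CL))=c_1(\CL')$.

Let $a\in A(k)$ and $s\in S^o_a(k)$. Proposition \ref{equivariant}, applied over the point $a$, shows that $\iota_s^*\CL'_a$ and $\CL_a$ have the same first Chern class on the projective scheme $h_{\Dol}^{-1}(a)$. They are therefore numerically equivalent, and $\CL'_a$ is ample. Since $h_{\dR}$ is proper, $\CL'$ is relatively ample. This proves (1).

For (2), note that $\IC$ is a shift of $\oql$. As $\Phi$ is multiplicative, it is an isomorphism from the pair $(h_{\Dol,*}\oql,c_1(\CL))$ to the pair $(h_{\dR,*}\oql,c_1(\CL'))$. If $\phi_{\Dol}$ and $\phi_{\dR}$ are splittings of the same kind, then functoriality gives, in cohomology,
\[
\Phi=\phi_{\dR}\circ\Big(\bigoplus_i\pcs^i(\Phi)\Big)\circ\phi_{\Dol}^{-1}.
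\]
By Theorem \ref{ladic}, the right-hand side is the corresponding isomorphism of \cite{dCGZ}.
\end{proof}

We end with a comparison which involves neither a Frobenius twist of the curve nor a change of degree. Let $h_0:M^{ss}_{\Dol}(C,r,pd)\to A(C)\to A$ be the Hitchin morphism of $C$, followed by the relative Frobenius of $A(C)$.

\begin{thm}\label{hodge}
Assume that $(r,pd)=1$. There are isomorphisms of commutative algebras $h_{\dR,*}\one\cong h_{0,*}\one$ in $\SH(A)[1/p]$ and $h_{\dR,*}\Lambda\cong h_{0,*}\Lambda$ in $D^b_c(A,\Lambda)$.
\end{thm}
\begin{proof}
Let $X_1$ be the moduli space of stable $t$-connections on $C$ of rank $r$ and degree $pd$. By \cite{dCZ}, it is smooth over $\BA^1$, and it has a proper morphism to $A\times\BA^1$ with fibers $h_{\dR}$ at $t=1$ and $h_0$ at $t=0$. This morphism is $\BG_m$-equivariant when $\BG_m$ acts on $A$ through the $p$-th power of the usual action. Set $X_2:=M_{\Dol}\times\BA^1$. It is also smooth over $\BA^1$ and proper over $A\times\BA^1$.

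Let $N_1$ and $N_2$ be the direct images of $\one$ from $X_1$ and $X_2$ to $A\times\BA^1$. Let $j$ and $i$ be the inclusions of the loci $t\neq0$ and $t=0$. By equivariance, the restrictions of $X_1$ and $X_2$ to $A\times\BG_m$ are the base changes of $M_{\dR}$ and $M_{\Dol}$ along $(a,t)\mapsto t^{-p}\cdot a$. So Theorem \ref{main} gives an isomorphism of algebras $j^*N_1\cong j^*N_2$.

Let $\CA\in\SH(k)[1/p]$ be the direct image of $\one$ from $\BG_m$. It is a commutative algebra, augmented by the point $1$. On $\BA^1$, the natural map $\CA\to i^*j_*\one$ is invertible, by localization and homotopy invariance. Smooth base change, proper base change and the projection formula then give isomorphisms of $\CA$-algebras $i^*N_e\otimes\CA\cong i^*j_*j^*N_e$ for $e=1,2$. Hence the algebra
\[
i^*N_e\cong(i^*j_*j^*N_e)\otimes_\CA\one
\]
depends only on $j^*N_e$. We obtain $h_{0,*}\one\cong h_{\Dol,*}\one$, and we compose with $\Phi$.

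In the $\ell$-adic case, the isomorphism $j^*N_1\cong j^*N_2$ comes from Theorem \ref{ladic}. We apply the nearby cycle functor at $t=0$. It is lax monoidal, and by smoothness and properness it sends $j^*N_e$ to $i^*N_e$.
\end{proof}

\begin{rmk}
For $\Lambda=\oql$, the isomorphism of complexes in Theorem \ref{hodge} is formula (22) of \cite{dCZ}, and the idea of using nearby cycles comes from that paper. The remark which closes \cite[\S3.2]{HZ2} points out a gap in its proof, caused by the rescaling of $A$, and leaves the formula open. What fills the gap is the $\BG_m$-equivariance that $h_{\dR,*}\Lambda$ inherits from $h_{\Dol,*}\Lambda$. For the additive statement over $\oql$, one could use \cite[Theorem 5.2]{dCGZ} in place of Theorem \ref{ladic}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AEH} G. Ancona, S. Enright-Ward, A. Huber, \emph{On the motive of a commutative algebraic group}, Doc. Math. 20 (2015).

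\bibitem{Ayoub} J. Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique}, Ast\'erisque 314--315 (2007).

\bibitem{Bachmann} T. Bachmann, \emph{On the conservativity of the functor assigning to a motivic spectrum its motive}, Duke Math. J. 167 (2018).

\bibitem{BH} T. Bachmann, M. Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).

\bibitem{BMSY} Y. Bae, D. Maulik, J. Shen, Q. Yin, \emph{The intrinsic cohomology ring of the universal compactified Jacobian over the moduli space of stable curves}, arXiv:2509.05577.

\bibitem{Bai} D. Z. Bai, \emph{Topology of projective Tate--Shafarevich twists}, arXiv:2602.21554.

\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{SGA6} P. Berthelot, A. Grothendieck, L. Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch (SGA 6)}, Lecture Notes in Math. 225, Springer, 1971.

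\bibitem{BB} R. Bezrukavnikov, A. Braverman, \emph{Geometric Langlands correspondence for $D$-modules in prime characteristic: the $GL(n)$ case}, Pure Appl. Math. Q. 3 (2007).

\bibitem{BMR} R. Bezrukavnikov, I. Mirkovi\'c, D. Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. 167 (2008).

\bibitem{ChZh} T.-H. Chen, X. Zhu, \emph{Non-abelian Hodge theory for algebraic curves in characteristic $p$}, Geom. Funct. Anal. 25 (2015).

\bibitem{Cisinski} D.-C. Cisinski, \emph{Descente par \'eclatements en $K$-th\'eorie invariante par homotopie}, Ann. of Math. 177 (2013).

\bibitem{CDint} D.-C. Cisinski, F. D\'eglise, \emph{Integral mixed motives in equal characteristic}, Doc. Math., Extra Volume (2015).

\bibitem{CD} D.-C. Cisinski, F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{dC} M. A. de Cataldo, \emph{Hodge-theoretic splitting mechanisms for projective maps}, J. Singul. 7 (2013).

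\bibitem{dCGZ} M. A. de Cataldo, M. Groechenig, S. Zhang, \emph{The de Rham stack and the variety of very good splittings of a curve}, arXiv:2211.09630. Statement numbers refer to the arXiv version.

\bibitem{dCZ} M. A. de Cataldo, S. Zhang, \emph{A cohomological Non Abelian Hodge Theorem in positive characteristic}, Algebr. Geom. 9 (2022); arXiv:2104.12970.

\bibitem{dCZlog} M. A. de Cataldo, S. Zhang, \emph{Logarithmic Non-Abelian Hodge Theory for curves in prime characteristic}, arXiv:2501.09850.

\bibitem{Deligne} P. Deligne, \emph{D\'ecompositions dans la cat\'egorie d\'eriv\'ee}, in: Motives, Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc., 1994.

\bibitem{EK} E. Elmanto, A. A. Khan, \emph{Perfection in motivic homotopy theory}, Proc. Lond. Math. Soc. 120 (2020).

\bibitem{HZ1} A. Fernandez Herrero, S. Zhang, \emph{Semistable Non Abelian Hodge theorem in positive characteristic}, arXiv:2310.09923.

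\bibitem{HZ2} A. Fernandez Herrero, S. Zhang, \emph{Topology of $\BG_m$-actions and applications to the moduli of Higgs bundles}, arXiv:2408.03275.

\bibitem{Groch} M. Groechenig, \emph{Moduli of flat connections in positive characteristic}, Math. Res. Lett. 23 (2016).

\bibitem{HPL} V. Hoskins, S. Pepin Lehalleur, \emph{On the Voevodsky motive of the moduli space of Higgs bundles on a curve}, Selecta Math. 27 (2021); arXiv:1910.04440.

\bibitem{Karpenko} N. Karpenko, \emph{Weil transfer of algebraic cycles}, Indag. Math. 11 (2000).

\bibitem{Kawabe} D. Kawabe, \emph{Chow motives of genus one fibrations}, arXiv:2201.06162.

\bibitem{KR} A. A. Khan, C. Ravi, \emph{Generalized cohomology theories for algebraic stacks}, Adv. Math. 458 (2024).

\bibitem{LO} Y. Laszlo, M. Olsson, \emph{The six operations for sheaves on Artin stacks I, II}, Publ. Math. IH\'ES 107 (2008); \emph{Perverse $t$-structure on Artin stacks}, Math. Z. 261 (2009).

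\bibitem{LN} G. Laumon, B. C. Ng\^o, \emph{Le lemme fondamental pour les groupes unitaires}, Ann. of Math. 168 (2008).

\bibitem{MVW} C. Mazza, V. Voevodsky, C. Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monogr. 2, Amer. Math. Soc., 2006.

\bibitem{OV} A. Ogus, V. Vologodsky, \emph{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IH\'ES 106 (2007).

\bibitem{Shen} S. Shen, \emph{Non-abelian Hodge correspondence for semistable parabolic connections on curves in positive characteristic}, arXiv:2611.18317.

\bibitem{Simpson} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES 80 (1994).

\bibitem{TT} R. W. Thomason, T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, in: The Grothendieck Festschrift III, Birkh\"auser, 1990.

\bibitem{Totaro} B. Totaro, \emph{Complex varieties with infinite Chow groups modulo $2$}, Ann. of Math. 183 (2016); arXiv:1502.02071.

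\end{thebibliography}

\end{document}
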